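\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\title{Moduli of stable maps to compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that a compact weakly normal complex space is K\"ahler if it carries a family of stable maps to a compact K\"ahler manifold in which each map occurs only finitely often. The sources are semi-log canonical pairs of any dimension and need not be algebraic. This is the K\"ahler counterpart of the projectivity theorem for complete moduli.
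\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complete moduli spaces of stable pairs are projective, by work of Koll\'ar, Fujino, and Kov\'acs--Patakfalvi (see \cite{Kol90}, \cite{Fn18}, and \cite{KP}). The same method applies to stable maps with a projective target (see \cite{Ale} and \cite{FP}). Stable maps make equally good sense when the target $Y$ is a compact K\"ahler manifold. Their parameter spaces are then not algebraic in general, and the projectivity problem becomes the question of whether they are K\"ahler. The algebraic method does not apply, because it rests on vector bundles built from an ample line bundle on $Y$. The following theorems answer the question in every dimension.

\begin{thm}[Main theorem]\label{main}
Let $(Y,\omega)$ be a compact K\"ahler manifold and let $S$ be a compact weakly normal complex space. Let $f\colon (X,\Delta)\to S$, $g\colon X\to Y$ be a family of $n$-dimensional stable maps in which every isomorphism class occurs only finitely often. Then $S$ is a K\"ahler space. More precisely,
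\[
\lambda=f_*\bigl((K_{X/S}+\Delta+Ag^*\omega)^{n+1}\bigr)
\]
is a K\"ahler class on $S$ for every sufficiently large real number $A$.
\end{thm}

\begin{thm}[Semipositivity theorem]\label{nef}
There is a constant $A_0$, depending only on $(Y,\omega)$ and $n$, with the following property. Let $f\colon (X,\Delta)\to T$, $g\colon X\to Y$ be a family of $n$-dimensional stable maps over a compact K\"ahler manifold $(T,\omega_T)$. Assume that $A\geq A_0$ and that
\[
\alpha=K_{X/T}+\Delta+Ag^*\omega
\]
is $f$-K\"ahler. Then $\alpha+sf^*\omega_T$ is K\"ahler for every $s>0$. In particular, $\alpha$ is nef.
\end{thm}

\begin{cor}\label{kon}
Let $Y$ be a compact K\"ahler manifold. For every genus, number of marked points, and homology class, the weak normalization of Kontsevich's coarse moduli space of stable maps to $Y$ is a K\"ahler space.
\end{cor}

\begin{rem}
(i) We do not assume that $S$ is bimeromorphic to a K\"ahler manifold. This is part of the conclusion.

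(ii) Weak normality serves only to define $\lambda$ as a class on $S$. For an arbitrary reduced base, Theorem \ref{main} applies to the weak normalization, which is homeomorphic to it.

(iii) For $n\geq 2$ we prove a statement about compact families. We do not construct the moduli space or prove its compactness.
\end{rem}

To prove Theorem \ref{nef}, we form Bergman kernels over small balls of $Y$ and patch them. The patching costs a fixed multiple of $\omega$, whatever multiple of $K_{X/T}+\Delta$ is used. Subvarieties of the non-klt locus are reached by adjunction to strata. To prove Theorem \ref{main}, we show that any variation of a stable map is seen either by a cycle space or by the moduli of the fibers of $g$, and that $\lambda$ dominates the K\"ahler classes of these spaces.

The closest earlier results are as follows.

\begin{say}[Projective targets]
When $Y$ is a point, the class $\lambda$ is the CM class, and its ampleness is due to Patakfalvi and Xu \cite{PX}. We use their theorem, together with \cite{KP} and \cite{Kol23}, for the fibers of $g$. For projective $Y$, Corollary \ref{kon} is contained in \cite{FP}. We know of no earlier result like Theorem \ref{main} for non-algebraic $Y$.
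\end{say}

\begin{say}[Cycle spaces]
The components of the cycle space of $Y$ are compact (see \cite{Fuj}), and their weak normalizations are K\"ahler by a theorem of Varouchas \cite{Var}. The cycle of a stable map forgets the boundary, the branching, and all contracted components. Thus this theorem does not imply Theorem \ref{main}, but it is one of our main tools.
\end{say}

\begin{say}[Positivity in K\"ahler families]
Schumacher \cite{Sch}, P\u aun \cite{Pau17}, and Guenancia \cite{Gue} obtained positivity of relative canonical and adjoint classes from fiberwise K\"ahler--Einstein metrics; see also \cite{HP}. Fujino and Takayama \cite{FT} studied metric nefness of direct images under weakly semi-stable K\"ahler morphisms. Theorem \ref{nef} gives nefness in the presence of both semi-log canonical fibers and a transcendental twist.
\end{say}

\begin{say}[Borrowed techniques]
The plurisubharmonic variation of Bergman kernels is due to Berndtsson and P\u aun \cite{BP}, and we derive it from sharp extension as in \cite{GZ} and \cite{HPS}. The patching is modeled on Demailly's regularization \cite{Dem92}. The self-improvement of the twist goes back to Viehweg \cite{Vie}. Lemma \ref{crit} is P\u aun's gluing argument (see \cite{Pau98} and \cite{DP}). The inequality in Lemma \ref{fibers} is the minimizing property of stable limits found by Wang and Xu \cite{WX}.
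\end{say}

Section \ref{s2} contains definitions and quoted results. In Section \ref{s3} we construct the metrics, and in Section \ref{s4} we deduce Theorem \ref{nef}. Section \ref{s5} gives a criterion for a family to have no variation. Section \ref{s6} contains the proofs of Theorem \ref{main} and Corollary \ref{kon}.

All complex spaces are reduced and Hausdorff, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. A \emph{general} point is a point outside a nowhere dense closed analytic subset. We follow \cite{Kol13} for singularities of pairs and \cite{Var} for forms on singular spaces. We often omit pull-back symbols.

\section{Preliminaries}\label{s2}

From now on, $(Y,\omega)$ is a fixed compact K\"ahler manifold.

\begin{defn}[Stable maps]
A \emph{stable map} of dimension $n$ consists of a connected compact semi-log canonical pair $(X,\Delta)$ of pure dimension $n$, with $\Delta$ a $\mathbb Q$-divisor, and a morphism $g\colon X\to Y$ such that $K_X+\Delta$ is $g$-ample. Isomorphisms are isomorphisms of pairs over $Y$.

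A \emph{family} over $S$ consists of a proper flat morphism $f\colon X\to S$, a morphism $g\colon X\to Y$, a boundary $\Delta$, and a $\mathbb Q$-line bundle $L$ on $X$, such that all fibers are stable maps and the following holds. Outside an analytic subset of codimension at least two in each fiber, the fibers are at worst nodal, $\Delta$ is a nonnegative $\mathbb Q$-linear combination of relative effective Cartier divisors, and $L\simeq\omega_{X/S}(\Delta)$. We write $L=K_{X/S}+\Delta$ and $\beta=g^*\omega$.
\end{defn}

Families can be pulled back along any morphism to $S$. The bundle $L$ is ample over $S\times Y$. If $S$ is smooth and $Z$ is a component of the normalization of $X$, then $L|_Z=K_{Z/S}+\Delta_Z$, where $\Delta_Z\geq0$ includes the conductor. The pair $(Z,\Delta_Z)$ is log canonical over a dense Zariski open subset of $S$.

\begin{defn}[Classes]
A \emph{class} on a complex space is an element of $H^1$ of the sheaf of real parts of holomorphic functions. It is represented by a form with smooth local potentials. It is \emph{big} or \emph{pseudo-effective} on a compact irreducible subspace if it is so on a resolution of that subspace. Given a proper morphism $c$, a class is \emph{$c$-K\"ahler} if some representative is positive on the kernel of $dc$ in each Zariski tangent space.

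For classes on a compact K\"ahler manifold, $a\preceq b$ means that $Cb-a$ is pseudo-effective for some $C>0$.

An \emph{alteration} is a generically finite surjection from a connected compact manifold. Alterations and resolutions of K\"ahler spaces are always chosen K\"ahler.
\end{defn}

Pseudo-effectivity on a subvariety of a compact K\"ahler space can be tested after any surjection from a compact K\"ahler manifold: multiply a positive current by a power of a K\"ahler form and push it forward. Bigness can be tested after an alteration.

\begin{lem}\label{crit}
Let $a$ be a class on a compact complex space $S$.
\begin{itemize}
\item[(i)] Let $Z\subset S$ be a closed analytic subset. If $a$ is big on every irreducible analytic subset of $Z$ of positive dimension, then $a$ has a representative which is K\"ahler near $Z$.
\item[(ii)] Let $c\colon S\to B$ be a morphism. If $a$ is K\"ahler near each fiber, then it is $c$-K\"ahler. If $a$ is $c$-K\"ahler and $\omega_B$ is a K\"ahler form on $B$, then $a+Cc^*\omega_B$ is K\"ahler for $C\gg0$.
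\end{itemize}
\end{lem}

\begin{proof}
Fix a representative $\theta$. For (i) we use Noetherian induction on $Z$, the case of a finite set being clear. Let $V$ be a component of $Z$ of positive dimension. By \cite{Dem92}, a resolution of $V$ carries a K\"ahler current with analytic singularities in the class $a$. We may enlarge its polar set by adding a small multiple of a quasi-plurisubharmonic function. This gives an analytic subset $Z'\subsetneq Z$, containing the singular locus and the other components of $Z$, and a smooth function $\varphi$ on $V\setminus Z'$ which tends to $-\infty$ along $Z'$ and satisfies $\theta+dd^c\varphi>0$.

By induction we may assume that $\theta$ is K\"ahler near $Z'$. For $C\gg0$, the regularized maximum $\psi$ of $\varphi+C$ and $0$ has compact support in $V\setminus Z'$, and $\theta+dd^c\psi>0$ on $V\setminus Z'$. Extend $\psi$ to a smooth function on $S$ vanishing near $Z'$. Put $\rho=\sum\chi_j^2|h_{jk}|^2$, where $\{\chi_j\}$ is a partition of unity and the $h_{jk}$ are local generators of the ideal of $Z$. At points of $Z$, the form $dd^c\rho$ is semipositive and its kernel is the tangent space of $Z$. Hence $\theta+dd^c(\psi+C'\rho)$ is K\"ahler near $Z$ for $C'\gg0$.

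For (ii), patch the potentials with a partition of unity pulled back from $B$. This preserves positivity on the kernel of $dc$. The last assertion follows by compactness.
\end{proof}

In the same way, for a family over a compact base, $L+A\beta$ is $f$-K\"ahler when $A\gg0$. This property is preserved by base change.

\begin{lem}\label{ineq}
Let $X$ and $T$ be connected compact K\"ahler manifolds.
\begin{itemize}
\item[(i)] Let $f\colon X\to T$ be surjective of relative dimension $n$. Let $\alpha,a_1,\ldots,a_n$ be nef, and assume $a_i\preceq\alpha$ for $0\leq i\leq n$. Then $f_*(a_0a_1\cdots a_n)\preceq f_*\alpha^{n+1}$.
\item[(ii)] If $\sigma\colon T'\to T$ is an alteration and $a$ is nef on $T'$, then $a\preceq\sigma^*\sigma_*a$.
\item[(iii)] If $g\colon X\to Y$ is a morphism and $G$ is an effective divisor with $g(G)\neq g(X)$, then $G\preceq g^*\omega$.
\end{itemize}
\end{lem}

\begin{proof}
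The direct image of the product of a pseudo-effective class and $n$ nef classes is pseudo-effective. We obtain (i) by replacing $a_0,a_1,\ldots,a_n$ in turn by multiples of $\alpha$.

In (ii) we show that $\sigma^*\sigma_*a-a$ is pseudo-effective. By passing to a limit, we may assume that $a$ is a K\"ahler form. The positive current $\sigma^*\sigma_*a$ dominates $a$ on a dense Zariski open set, and hence everywhere.

For (iii), choose $\psi$ on $Y$ with logarithmic poles along $g(G)$ and $\omega+dd^c\psi\geq0$. The pull-back of this current has positive Lelong numbers along $G$, so Siu's decomposition applies.
\end{proof}

\begin{thm}[Varouchas \cite{Var}]\label{var}
Let $(X,\theta)$ be a K\"ahler space. Every compact analytic subset of dimension $n$ has a neighborhood on which $\theta^{n+1}=dd^c\chi$ for a smooth real $(n,n)$-form $\chi$. The functions $c\mapsto\int_c\chi$ on the space of compact $n$-cycles are continuous and strictly plurisubharmonic. They are local potentials of a K\"ahler class on its weak normalization.
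\end{thm}

\begin{say}[The class $\lambda$]\label{lam}
Consider a family over a weakly normal space $S$, and let $\theta$ be an $f$-K\"ahler form representing $\alpha=L+A\beta$. Over a small open set $U\subset S$, there is a smooth function $\rho$ on $U$ such that $\theta+f^*dd^c\rho$ is K\"ahler. Write its $(n+1)$-st power as $dd^c\chi$ and put
\[
\ell_U(s)=\int_{X_s}\chi-(n+1)(\alpha^n\cdot X_s)\rho(s).
\]
After any base change to a manifold we have $dd^c\ell_U=f_*\theta^{n+1}$. The differences $\ell_U-\ell_{U'}$ are continuous, and pluriharmonic on the smooth locus. By weak normality they are locally real parts of holomorphic functions. Thus the $\ell_U$ define a class $\lambda=f_*\alpha^{n+1}$, which is compatible with base change.
\end{say}

We need two $L^2$ theorems. Part (i) below is the sharp Ohsawa--Takegoshi theorem (see \cite{GZ} and \cite{Cao}), and part (ii) is the H\"ormander--Demailly estimate (see \cite{Dem82}).

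\begin{thm}\label{L2}
Let $\Omega$ be a K\"ahler manifold which is projective over a Stein manifold. Let $M$ be a line bundle on $\Omega$ with a plurisubharmonic weight $\varphi$.
\begin{itemize}
\item[(i)] Let $p$ be a morphism from $\Omega$ to a ball $\mathbb B\subset\mathbb C^k$ whose center $0$ is a regular value. Every $L^2$ holomorphic section $u$ of $K_{\Omega_0}+M$ extends to a section $\tilde u$ of $K_\Omega+M$, equal to $u\wedge dp$ along $\Omega_0$, with
\[
\int_\Omega|\tilde u|^2e^{-\varphi}\leq\vol(\mathbb B)\int_{\Omega_0}|u|^2e^{-\varphi}.
\]
\item[(ii)] Let $\Psi$ be plurisubharmonic and let $\chi$ be a smooth real function with $i\partial\chi\wedge\bar\partial\chi\leq Ci\partial\bar\partial\Psi$. If $u$ is a holomorphic section of $K_\Omega+M$ near $\Supp\chi$, then $\bar\partial v=\bar\partial\chi\wedge u$ has a solution with
\[
\int_\Omega|v|^2e^{-\varphi-\Psi}\leq C\int_{\Supp d\chi}|u|^2e^{-\varphi-\Psi},
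\]
provided that the right-hand side is finite.
\end{itemize}
\end{thm}

\begin{thm}[{Dlt models, \cite{HP}; see also \cite{Fn22}}]\label{dlt}
Let $Z$ be a normal compact K\"ahler variety and let $\Delta\geq0$ be such that $K_Z+\Delta$ is $\mathbb Q$-Cartier. There is a projective bimeromorphic morphism $\mu\colon Z'\to Z$ from a normal variety such that $K_{Z'}+\Delta'=\mu^*(K_Z+\Delta)$ with $\Delta'\geq0$, and $(Z',\Delta')$ is klt outside $\Supp\lfloor\Delta'\rfloor$.
\end{thm}

\begin{thm}[{\cite{KP}, \cite{Kol23}, \cite{PX}}]\label{ksba}
Projective stable pairs have finite automorphism groups. Fix their dimension $d$, their volume, and a finite set of rational coefficients. There is a family $p\colon(\mathcal U,\Delta_{\mathcal U})\to M$ of stable pairs over a normal projective scheme in which each such pair occurs, and in which every pair occurs only finitely often. The class $p_*(K_{\mathcal U/M}+\Delta_{\mathcal U})^{d+1}$ is ample.
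\end{thm}

\begin{rem}\label{isom}
Consider two projective morphisms of pairs over a compact irreducible base, whose general fibers are disjoint unions of stable pairs. The graphs of the isomorphisms between their fibers form a constructible subset of a relative Hilbert space which is projective over the base. Hence, over a dense Zariski open set, these isomorphisms form a finite \'etale cover, possibly empty. The cover has a compactification over the base, and the universal isomorphism extends meromorphically to it.
\end{rem}

\section{Bergman kernels}\label{s3}

This section treats a single normal pair. We write $\mathcal J(Z,\Delta)$ for its multiplier ideal.

\begin{prop}\label{berg}
There is a constant $A_0$, depending only on $(Y,\omega)$ and $n$, with the following property. Let $(T,\omega_T)$ be a connected compact K\"ahler manifold. Let $(f,g)\colon Z\to T\times Y$ be a projective morphism from a normal variety such that $f$ is surjective of relative dimension at most $n$. Let $\Delta\geq0$, put $L=K_{Z/T}+\Delta$, and assume that $mL$ is Cartier for an integer $m\geq2$. Assume that $L$ has a smooth metric $h$ whose curvature satisfies
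\[
\Theta_h+Ag^*\omega+sf^*\omega_T\geq0,\qquad A\geq A_0.
\]
Let $\mu\colon\widetilde Z\to Z$ be a log resolution. Then there are a dense Zariski open set $T^\circ\subset T$ and a function $b$ on $\widetilde Z$, quasi-plurisubharmonic or identically $-\infty$, such that
\begin{equation}\label{curv}
m\Theta_h+mAg^*\omega+(m-1)sf^*\omega_T+dd^cb\geq0.
\end{equation}
Moreover, $b(x)>-\infty$ if $f(x)\in T^\circ$ and some local section of the sheaf $(f,g)_*(\mathcal O_Z(mL)\otimes\mathcal J(Z,\Delta))$ does not vanish at $\mu(x)$.
\end{prop}

\begin{proof}
Fix finitely many concentric coordinate balls $B_i''\Subset B_i'\Subset B_i\Subset B_i^+$ in $Y$ such that the $B_i''$ cover $Y$. Write $\omega=dd^c\rho_i$ on $B_i^+$ and put $c=(m-1)A$.

Write $\mu^*L=K_{\widetilde Z/T}+\widetilde\Delta$ and let $E$ be the positive part of $\lceil-\widetilde\Delta\rceil$. It is $\mu$-exceptional because $\Delta\geq0$. The line bundle
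\[
M=m\mu^*L+E-K_{\widetilde Z/T}=(m-1)\mu^*L+(\widetilde\Delta+E)
\]
has a weight $\varphi$ defined by $h$ and by the effective divisor $\widetilde\Delta+E$. If $\rho_T$ is a local potential of $\omega_T$, then
\begin{equation}\label{wt}
\varphi+c\rho_i+(m-1)s\rho_T
\end{equation}
is plurisubharmonic. Choose $T^\circ$ over which $\widetilde Z$ is smooth and the union of $\Supp\widetilde\Delta$ and the exceptional locus has relative simple normal crossings. Let $Z^\circ\subset\widetilde Z$ be the complement of this union in $f^{-1}(T^\circ)$.

For $t\in T^\circ$, let $H_{i,t}$ be the space of holomorphic sections $u$ of $K_{\widetilde Z_t}+M$ over $\widetilde Z_t\cap g^{-1}(B_i)$ with $\|u\|^2=\int|u|^2e^{-\varphi-c\rho_i}<\infty$. On $Z^\circ$ we regard $u$ as a section of $mL$. For $x\in Z^\circ$ put
\[
b_i(x)=\sup\bigl\{\log|u(x)|_h^2-c\rho_i(g(x)) : u\in H_{i,f(x)},\ \|u\|\leq1\bigr\}.
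\]

\setcounter{step}{0}
\begin{step}[Curvature]
Let $U\subset T$ be a small ball, not necessarily contained in $T^\circ$. Apply Theorem \ref{L2} (i) with the weight \eqref{wt}. For $t\in U\cap T^\circ$, every unit vector of $H_{i,t}$ extends over $U\times B_i$ with an $L^2$ bound independent of $t$. Since $E$ is exceptional and $Z$ is normal, the extensions are holomorphic sections of $m\mu^*L$. They are uniformly bounded on compact subsets of $Z^\circ$, and hence, by the maximum principle, on all compact sets. Thus $b_i$ is locally bounded above near every point of $g^{-1}(B_i)$. Montel's theorem and Fatou's lemma show that it is upper semicontinuous on $Z^\circ\cap g^{-1}(B_i)$.

Trivialize $mL$ near a point of this set. Let $\kappa_i$ be the supremum of $\log|u|^2$ over the sections of norm at most one for the weight \eqref{wt}. Take a small holomorphic disc $\gamma\colon\mathbb D\to Z^\circ$ and pull the family back by $f\circ\gamma$. By Theorem \ref{L2} (i), a unit vector $u$ on the central fiber extends to $\tilde u$ such that the mean of $\|\tilde u_\tau\|^2$ over $\mathbb D$ is at most one. By subharmonicity and Jensen's inequality,
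\[
\log|u(\gamma(0))|^2\leq\frac1\pi\int_{\mathbb D}\bigl(\kappa_i(\gamma(\tau))+\log\|\tilde u_\tau\|^2\bigr)\leq\frac1\pi\int_{\mathbb D}\kappa_i\circ\gamma .
\]
So $\kappa_i$ is plurisubharmonic. Therefore $b_i$ extends to $g^{-1}(B_i)$ and satisfies
\begin{equation}\label{loc}
m\Theta_h+cg^*\omega+(m-1)sf^*\omega_T+dd^cb_i\geq0.
\end{equation}
\end{step}

\begin{step}[Comparison]
We claim that $b_i\leq b_j+C_0$ over $\overline{B_i'}\cap\overline{B_j'}$, where $C_0$ depends only on $n$ and the covering.

Let $x\in Z^\circ$ lie over this set, and put $t=f(x)$ and $y=g(x)$. Let $z$ be the coordinate on $B_j$. There is a $z$-ball $B\subset B_i\cap B_j$ centered at $y$ whose radius depends only on the covering. On $B$ we have $\rho_i-\rho_j=2\operatorname{Re}k$ with $k$ holomorphic. Given a unit vector $u\in H_{i,t}$, put $u'=e^{-ck}u$ over $B$. Then $|u'|^2e^{-c\rho_j}=|u|^2e^{-c\rho_i}$.

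Let $\chi$ be a standard cut-off function on $B$, equal to one near $y$, and put
\[
\Psi=|z|^2+n\log|z-z(y)|^2.
\]
The inequality $i\partial\chi\wedge\bar\partial\chi\leq Ci\partial\bar\partial|z|^2$ survives pull-back by $g$. Apply Theorem \ref{L2} (ii), with the weight $\varphi+c\rho_j$, on each component of $\widetilde Z_t\cap g^{-1}(B_j)$ on which $g$ is not constant. On the other components take $v=0$. We obtain a holomorphic section $\chi u'-v\in H_{j,t}$. Its norm is bounded in terms of $n$ and the covering, since $\Psi$ is bounded above on $B_j$ and bounded below on $\Supp d\chi$.

The section $v$ is holomorphic near $x$. The function $e^{-\Psi\circ g}$ is not integrable at $x$, because $g$ is locally Lipschitz and $\dim\widetilde Z_t\leq n$. Hence $v(x)=0$, and the claim follows.
\end{step}

\begin{step}[Patching]
Choose smooth functions $\chi_i$ on $B_i$ equal to $0$ on $B_i''$ and to $-C_0-1$ near $\partial B_i'$. Choose $A_0$ with $dd^c\chi_i\geq-A_0\omega$ on $B_i'$ for all $i$. Put
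\[
b(x)=\max\{b_i(x)+\chi_i(g(x)) : g(x)\in B_i'\}.
\]
By Step 2, the $i$-th term does not affect the maximum near $g^{-1}(\partial B_i')$. Since $c+A_0\leq mA$, the inequality \eqref{curv} follows from \eqref{loc}.

Finally, let $x$ be as in the statement, with $g(x)\in B_i''$. By Cartan's Theorem A, there is a section $u$ of $\mathcal O_Z(mL)\otimes\mathcal J(Z,\Delta)$ over $U\times B_i^+$ with $u(\mu(x))\neq0$, where $U\subset T^\circ$ is a ball around $f(x)$. The relative normal crossing condition shows that $\|u_t\|$ is locally bounded on $U$. Thus $b\geq\log|u|_h^2-O(1)$ near $x$.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorem \ref{nef}}\label{s4}

Proposition \ref{berg} gives no information along the non-klt locus. We therefore apply it to all strata.

\begin{proof}[Proof of Theorem \ref{nef}]
We take $A_0$ from Proposition \ref{berg} and argue by induction on $\dim T$, with $T$ connected. The case $\dim T=0$ is trivial.

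\setcounter{step}{0}
\begin{step}[Strata]
We construct a finite list of projective morphisms $\pi_k\colon Z_k\to X$. Each $Z_k$ will be a normal variety dominating $T$, with $\pi_k^*L=K_{Z_k/T}+\Delta_k$ and $\Delta_k\geq0$, and $(Z_k,\Delta_k)$ will be log canonical over a dense Zariski open subset of $T$.

Start with the models given by Theorem \ref{dlt} for the components of the normalization of $X$. If $(Z_k,\Delta_k)$ is on the list, then each component of $\lfloor\Delta_k\rfloor$ dominating $T$ has coefficient one. Its normalization, equipped with the different, again has the required properties. We add its model from Theorem \ref{dlt} to the list. The dimension drops at each stage, so the process stops.

Choose an ideal $\mathfrak b_k\subset\mathcal O_X$ with zero set $\pi_k(\Supp\lfloor\Delta_k\rfloor)$ such that $\mathfrak b_k\mathcal O_{Z_k}\subset\mathcal J(Z_k,\Delta_k)$. Since $L$ is ample over $T\times Y$, there is an $m\geq2$ such that $mL$ is Cartier and all the sheaves $\mathcal O_X(mL)\otimes\mathfrak b_k$ are relatively generated over $T\times Y$.
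\end{step}

\begin{step}[Improving the twist]
Put $\alpha_s=\alpha+sf^*\omega_T$. Assume that $\alpha_s$ is K\"ahler for some $s>0$, and put $s'=(1-1/m)s$. We claim that $\alpha_{s'}$ is pseudo-effective on every irreducible analytic subset $V\subset X$.

If $f(V)\neq T$, apply the induction hypothesis to the family over a resolution of $f(V)$. It shows that $\alpha$ is pseudo-effective on $V$, and hence so is $\alpha_{s'}$.

If $f(V)=T$, choose $Z_k$ of the least dimension with $V\subset\pi_k(Z_k)$. By construction, $V$ is not contained in the zero set of $\mathfrak b_k$. Since $\alpha_s$ is K\"ahler, Proposition \ref{berg} applies to $(Z_k,\Delta_k)$. Let $V'\subset\widetilde Z_k$ be an irreducible analytic subset mapping onto $V$. By the choice of $m$, the function $b$ is finite at a general point of $V'$. Hence the current \eqref{curv}, whose class is $m\alpha_{s'}$, restricts to a resolution of $V'$. This proves the claim.
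\end{step}

\begin{step}[Conclusion]
For $s'<s''\leq s$, the class $\alpha_{s''}$ is a convex combination of $\alpha_{s'}$ and the K\"ahler class $\alpha_s$, with positive weight on the latter. So it is big on every $V$, and it is K\"ahler by Lemma \ref{crit} (i). The class $\alpha_s$ is K\"ahler for $s\gg0$ by Lemma \ref{crit} (ii), and $m$ does not depend on $s$. By iteration, $\alpha_s$ is K\"ahler for all $s>0$.\qedhere
\end{step}
\end{proof}

We call $A$ \emph{admissible} for a family if $A-1\geq A_0$ and $L+(A-1)\beta$ is $f$-K\"ahler. Over a compact K\"ahler manifold, Theorem \ref{nef} then shows that $\alpha$ and $\alpha-\beta$ are nef. The class $\lambda$ is nef as well. Indeed, by Theorem \ref{var}, the class $f_*\alpha_s^{n+1}$ has continuous plurisubharmonic potentials, and it tends to $\lambda$ as $s\to0$.

\section{Families without variation}\label{s5}

Consider a family of stable maps over a connected compact manifold $T$. A \emph{test map} is a morphism $u\colon T'\to B$ from an alteration of $T$ to a compact K\"ahler space $(B,\omega_B)$. We consider two hypotheses.
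\begin{itemize}
\item[(a)] Every test map is constant.
\item[(b)] $T$ is K\"ahler, $A$ is admissible, and every test map with $u^*\omega_B\preceq\lambda$ on $T'$ is constant.
\end{itemize}
Both are preserved when $T$ is replaced by an alteration.

\begin{thm}\label{rigid}
If {\rm(a)} or {\rm(b)} holds, then the general fibers of the family fall into finitely many isomorphism classes.
\end{thm}

The next two lemmas provide the test maps used in the proof.

\begin{lem}\label{prod}
Assume {\rm(a)} or {\rm(b)}. Let $(V,\gamma)$ be a compact K\"ahler manifold. Let $\Gamma\subset T\times V$ be an irreducible analytic subset which dominates $T$ with relative dimension $e$. In case {\rm(b)}, assume that $\mathrm{pr}_{T*}(\gamma^{e+1}\cdot\Gamma)\preceq\lambda$. Then $\Gamma=T\times C$ for some $C\subset V$.
\end{lem}

\begin{proof}
After a modification $\sigma\colon T'\to T$ which flattens $\Gamma$, the cycles $\Gamma_t$ define a morphism $u$ from $T'$ to the weak normalization of the cycle space of $V$. By Theorem \ref{var} this is a test map, and $\sigma_*u^*\omega_B=\mathrm{pr}_{T*}(\gamma^{e+1}\cdot\Gamma)$. In case (b), Lemma \ref{ineq} (ii) gives $u^*\omega_B\preceq\lambda$. So $u$ is constant in both cases.
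\end{proof}

\begin{lem}\label{fibers}
Let $p\colon P\to T$ be a projective morphism from a normal space of pure dimension $\dim T+d$, each of whose components dominates $T$. Let $\Delta\geq0$. Assume that $L=K_{P/T}+\Delta$ is $p$-ample and that the general fiber is log canonical. Put $\kappa=p_*L^{d+1}$.
\begin{itemize}
\item[(i)] If the general fibers are not all isomorphic as pairs, there is a nonconstant test map $u$. If $T$ is K\"ahler, we can arrange that $u^*\omega_B\preceq\kappa$.
\item[(ii)] Suppose that $T$ is K\"ahler and that all general fibers are isomorphic to a pair $F$. If the cover with fibers $\Isom(F,P_t)$ has nontrivial local monodromy around a prime divisor $Q\subset T$, then $Q\preceq\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Theorem \ref{ksba} to the connected components of the general fiber, and use Remark \ref{isom}. We obtain an alteration $\sigma\colon T'\to T$, a morphism $u$ from $T'$ to a projective variety, and a family $\mathcal U\to T'$ of disjoint unions of stable pairs which is pulled back by $u$. This family agrees with $P\times_TT'$ over a dense Zariski open set. Put $L'=K_{\mathcal U/T'}+\Delta_{\mathcal U}$. The direct image $\kappa'$ of $L'^{d+1}$ is the pull-back by $u$ of an ample class. In (i), $u$ is nonconstant. In (ii), we take $\mathcal U=T'\times F$, so that $\kappa'=0$.

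On the normalized graph of $\mathcal U\dashrightarrow P$, the difference $D=L-L'$ is a $\mathbb Q$-divisor which is vertical over $T'$. The class $\sigma^*\kappa-\kappa'$ is represented by the divisor
\[
N=p_*\Bigl(D\cdot\sum_{i=0}^dL^iL'^{d-i}\Bigr).
\]
Let $Q'\subset T'$ be a prime divisor mapping onto a divisor $Q\subset T$. We compute its coefficient in $N$ on general discs transversal to $Q'$ and $Q$, on which $\sigma$ has the form $t=\tau^k$. From now on we work over these discs.

Let $P'$ be the normalized base change of $P$. Let $G$ be a component of its central fiber, lying over a divisor $G_0\subset P$ with ramification index $r$. Write $a(\cdot)$ for the log discrepancy. Since $dt/t=k\,d\tau/\tau$, the coefficient of $G$ in $D$ is
\begin{equation}\label{disc}
a(G;\mathcal U,\Delta_{\mathcal U}+\mathcal U_0)-r\,a(G_0;P,\Delta+P_0).
\end{equation}
The first log discrepancy is nonnegative because $\mathcal U$ is stable. The second is nonpositive because $\Delta\geq0$. Since $-D$ is nef over $P'$, the negativity lemma gives $D\geq0$. Thus the coefficient of $Q'$ in $N$ is nonnegative.

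Suppose that this coefficient is zero. As $L+L'$ is relatively ample on the graph, we get $D=0$, and therefore $P'\simeq\mathcal U$. By \eqref{disc}, every component of $P_0$ then has multiplicity one. So the Galois group of $t=\tau^k$ acts trivially on the central fiber of $P'$. In the situation of (ii), its action on this fiber is the local monodromy, since $F$ has finitely many automorphisms. Hence the coefficient is positive whenever the monodromy is nontrivial.

We have shown that $(\deg\sigma)\kappa-\sigma_*\kappa'$ is represented by the effective divisor $\sigma_*N$, and that in (ii) this divisor contains $Q$. This proves (ii). Together with Lemma \ref{ineq} (ii), it also proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We write the proof in case (b). The relations $\preceq$ are used only to verify the hypotheses of Lemma \ref{prod} and of (b). Omitting them gives the proof in case (a).

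After an alteration, every component of the normalization of $X$ has irreducible general fibers over $T$. In Steps 1--5 we fix such a component $(Z,\Delta)$ and show that its general fibers are isomorphic over $Y$. We alter $T$ freely, replacing $Z$ by the corresponding component of the new family. Since $\alpha$ is nef, $f_*(\alpha|_Z)^{n+1}\preceq\lambda$.

The following observation will be used three times.
\begin{itemize}
\item[$(*)$] Let $\widetilde Z\to Z$ be a resolution and let $v\colon\widetilde Z\to(V,\gamma)$ be a morphism to a compact K\"ahler manifold with $v^*\gamma\preceq\alpha$. Let $G$ be either $\widetilde Z$, or a prime divisor which dominates $T$ and satisfies $G\preceq\alpha$. Assume that some nef class $\alpha'\preceq\alpha$ restricts on the general fiber $G_t$ to the pull-back of a K\"ahler class by a generically finite morphism. Then the image $\Gamma$ of $G$ in $T\times V$ is a product $T\times C$.
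\end{itemize}
Indeed, put $k=\dim G-\dim\Gamma$. The direct image of $\alpha'^k\cdot G$ is a positive multiple of $\Gamma$. So Lemma \ref{ineq} (i) gives the hypothesis of Lemma \ref{prod}.

\setcounter{step}{0}
\begin{step}[The image]
Since $\beta\preceq\alpha$, we can apply $(*)$ with $v=g$, $G=\widetilde Z$, and $\alpha'=\alpha$. Hence $(f,g)(Z)=T\times W$ for an irreducible $W\subset Y$. Put $e=\dim W$ and $d=n-e$. The general fiber $F_{t,w}$ of $Z\to T\times W$ is a disjoint union of projective log canonical stable pairs of dimension $d$.
\end{step}

\begin{step}[The fibers over the image]
For general $w\in W$, the space $P=g^{-1}(w)\subset Z$ satisfies the hypotheses of Lemma \ref{fibers}, and $\alpha|_P=K_{P/T}+\Delta|_P$. Moreover
\[
\Bigl(\int_W\omega^e\Bigr)\kappa=f_*(\beta^e\alpha^{d+1}\cdot Z)\preceq\lambda .
\]
By Lemma \ref{fibers} (i), the pairs $F_{t,w}$ are isomorphic for general $t$.

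Fix a general $t_0\in T$. By Remark \ref{isom}, the sets $\Isom(F_{t_0,w},F_{t,w})$ form a nonempty finite \'etale cover $I$ of a dense Zariski open subset of $T\times W$.
\end{step}

\begin{step}[Bimeromorphic triviality]
Suppose that $I$ has nontrivial local monodromy around a prime divisor $R\subset T\times W$ which dominates both factors. For general $w$, the slice $T\times\{w\}$ meets $R$ generically transversally in a divisor $R_w$. Lemma \ref{fibers} (ii) gives
\[
\mathrm{pr}_{T*}(\omega^e\cdot R)=\Bigl(\int_W\omega^e\Bigr)R_w\preceq\kappa\preceq\lambda .
\]
Then $R=T\times C$ by Lemma \ref{prod}, which is impossible.

Hence $I$ extends to an \'etale cover of $T^\circ\times W^\circ$, where $T^\circ$ and $W^\circ$ are smooth dense Zariski open sets. After an alteration of $T$, the group $\pi_1(T^\circ)$ acts trivially on its fiber. Then $I=T^\circ\times I_1$ for a finite \'etale cover $I_1\to W^\circ$. This identification extends to the normal finite covers of $T\times W$ defined by the two sides.

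For $i\in I_1$ over $w$, let $\iota(t,i)\colon F_{t_0,w}\to F_{t,w}$ be the corresponding isomorphism, which is defined for general $(t,w)$. If $i'$ also lies over $w$, then $\iota(t,i')^{-1}\iota(t,i)$ varies continuously in a finite group, so it does not depend on $t$. Fix a general $t_1\in T$ and put $(Z_1,\Delta_1)=(Z_{t_1},\Delta_{t_1})$. The maps $\iota(t_1,i)\iota(t,i)^{-1}$ do not depend on $i$. They define a bimeromorphic map
\[
\Phi\colon Z\dashrightarrow T\times Z_1
\]
over $T\times W$, which is an isomorphism of pairs on general fibers.
\end{step}

\begin{step}[Comparison with the product]
Let $Z^\sharp$ be the normalized graph of $\Phi$ and let $\widetilde Z\to Z^\sharp$ be a resolution. Put $L_1=K_{Z_1}+\Delta_1$. The class $\alpha_1=L_1+A\beta$ is K\"ahler on $Z_1$. The $\mathbb Q$-divisor $D=L-L_1$ on $Z^\sharp$ is vertical over $T\times W$, and its class is $\alpha-\alpha_1$. Shrink $W^\circ$ so that a log resolution of $(Z_1,\Delta_1)$ has relative simple normal crossings over it.

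We claim that $D\geq0$ over $W^\circ$. Let $G\subset Z$ be a prime divisor whose image meets $T\times W^\circ$ but is not all of $T\times W$. Near a general point, this image lies in a smooth divisor $\Sigma$ of $T\times W^\circ$. The pair $(T\times Z_1,\Delta_1+\Sigma)$ is log canonical there. Hence
\[
a(G;T\times Z_1,\Delta_1)\geq1\geq a(G;Z,\Delta).
\]
So the direct image of $D$ on $Z$ is effective over $W^\circ$. Since $-D$ is nef over $Z$, the claim follows from the negativity lemma.

Write $D=D^+-D^-$ on $\widetilde Z$, with $D^\pm$ effective and without common components. By the claim and Lemma \ref{ineq} (iii), we have $D^-\preceq\beta\preceq\alpha$. The equality $\alpha_1+D^+=\alpha+D^-$ now gives
\begin{equation}\label{dom}
\alpha_1\preceq\alpha,\qquad D^+\preceq\alpha .
\end{equation}

Apply $(*)$, with $v=g$ and $\alpha'=\alpha+\alpha_1$, to the strict transform of any component of $D$ on $Z^\sharp$ which dominates $T$. Its image has the form $T\times C$ with $C\neq W$. So, after shrinking $T^\circ$ and $W^\circ$, we have $D=0$ over $T^\circ\times W^\circ$. Both $L$ and $L_1$ are ample over $T\times W$. Therefore $\Phi$ is an isomorphism of pairs over $T^\circ\times W^\circ$.
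\end{step}

\begin{step}[The remaining divisors]
Let $G$ be one of the finitely many prime divisors of $Z$ which dominate $T$ and lie over $W\setminus W^\circ$. Let $(V,\gamma)$ be a K\"ahler resolution of $Z_1$, and choose $\widetilde Z$ dominating $T\times V$. Since $\alpha_1$ is big on $V$, \eqref{dom} gives $\gamma\preceq\alpha$ on $\widetilde Z$. The strict transform of $G$ is $\preceq\alpha$ by Lemma \ref{ineq} (iii). By $(*)$ with $\alpha'=\alpha$, the center of $G$ on $T\times V$ is $T\times C$.

If $C$ is not a divisor, we blow it up, resolve, and repeat the argument. Each such step lowers the discrepancy of $G$ over $T\times V$, which is a nonnegative integer. So we eventually reach a model $V$ on which the center of every such $G$ is a divisor $T\times C_G$.

It follows that, for general $t$, the prime divisors of $Z_t$ lying over $W\setminus W^\circ$ correspond under $\Phi$ to the fixed divisors $C_G$. Their coefficients in $\Delta_t$ do not depend on $t$. Together with Step 4, this shows that for general $t$ and $t'$ the map $\Phi_{t'}^{-1}\Phi_t\colon Z_t\dashrightarrow Z_{t'}$ is an isomorphism of pairs in codimension one. Both log canonical classes are ample over $Y$. So this map is an isomorphism over $Y$.
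\end{step}

\begin{step}[Gluing]
We have shown that the normalizations of the general fibers $X_t$, with their boundaries and their maps to $Y$, are all isomorphic. There are finitely many choices for the conductor $H$ inside the boundary. The space $X_t$ is determined by its normalization, by $H$, and by an involution over $Y$ of the normalization $H^\nu$ which preserves the different. This is \cite[Propositions 5.3 and 5.12]{Kol13}, whose proofs apply to complex spaces.

The space $H^\nu$ with its different is a log canonical pair whose log canonical class is ample over $Y$. Its automorphism group over $Y$ is finite. Indeed, finitely many distinct automorphisms of a component remain distinct on a general fiber over its image, and the automorphism group of that fiber has a fixed finite order by Remark \ref{isom}. Hence there are only finitely many possibilities for $(X_t,\Delta_t,g_t)$.\qedhere
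\end{step}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

We use Theorem \ref{rigid} twice: first to obtain a K\"ahler base, and then to obtain positivity on it.

\begin{proof}[Proof of Theorem \ref{main}]
We prove that $\lambda$ is K\"ahler for every admissible $A$. By Lemma \ref{crit} (i), it suffices to show that $\lambda$ is big on every irreducible analytic subset $V\subset S$ of dimension $v>0$. We prove this, together with $\lambda^v\cdot V>0$, by induction on $v$. By assumption, the conclusion of Theorem \ref{rigid} fails for the family over any alteration of $V$.

\setcounter{step}{0}
\begin{step}[A K\"ahler alteration]
By Theorem \ref{rigid} (a), there is a nonconstant test map $u\colon T'\to B$ for a resolution of $V$. Let $\Gamma\subset S\times B$ be the image of $T'$. It is irreducible of dimension $v$, so all fibers of $\Gamma\to B$ have dimension less than $v$. By induction and Lemma \ref{crit} (i), $\lambda$ is K\"ahler near the image in $S$ of each fiber. Hence $\lambda+\omega_B$ is K\"ahler near each fiber in $\Gamma$, and $\Gamma$ is a K\"ahler space by Lemma \ref{crit} (ii). A resolution $T$ of $\Gamma$ is a K\"ahler alteration of $V$.
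\end{step}

\begin{step}[Positivity]
The class $\lambda$ is nef on $T$ by Section \ref{s4}. By Theorem \ref{rigid} (b), after altering $T$ there is a nonconstant morphism $u\colon T\to B$ to a compact K\"ahler space such that $C\lambda-u^*\omega_B$ is pseudo-effective for some $C>0$. We may assume that $u$ is surjective. Put $b=\dim B>0$ and let $T_y$ be a general fiber. Since $\lambda$ and $u^*\omega_B$ are nef,
\[
C^b\int_T\lambda^v\geq\int_T\lambda^{v-b}(u^*\omega_B)^b=\int_B\omega_B^b\cdot\int_{T_y}\lambda^{v-b}.
\]
Each component of $T_y$ is generically finite over an analytic subset of $S$ of dimension $v-b<v$. So the right-hand side is positive by induction.

A nef class with positive top self-intersection on a compact K\"ahler manifold is big, by the theorem of Demailly and P\u aun \cite{DP}. Thus $\lambda$ is big on $T$, and hence on $V$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{kon}]
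The coarse moduli space is locally the quotient of the base of a Kuranishi family by a finite group. It is compact and Hausdorff by Gromov's theorem (see, for example, \cite{Sie}). Let $M$ be its weak normalization. If the homology class is zero, then $M$ is the product of $Y$ and a moduli space of stable pointed curves, so it is K\"ahler. Assume that the class is nonzero.

By compactness, we can choose $A$ admissible for all the local families. The potentials of \ref{lam}, averaged over the finite groups, define a class $\lambda$ on $M$. Let $c\colon M\to B$ be the morphism to the weak normalization of the space of $1$-cycles of $Y$. The space $B$ is K\"ahler by Theorem \ref{var}.

The sources of stable maps are connected. So all maps in a given fiber of $c$ have the same image, which is a projective curve $C\subset Y$. Stable maps to $C$ with fixed numerical data form a proper Deligne--Mumford stack with projective coarse space (see \cite{FP}). Hence every irreducible analytic subset $V$ of the fiber has a finite cover by a normal projective variety carrying a family. By Theorem \ref{main}, as proved for all admissible $A$, the class $\lambda$ is big on $V$ when $\dim V>0$. Lemma \ref{crit} now shows that $\lambda+C'c^*\omega_B$ is a K\"ahler class on $M$ for $C'\gg0$.
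\end{proof}

\end{document}
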